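\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title[Prescribed ramification on every Riemann surface]{Meromorphic functions with prescribed ramification on every Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact Riemann surface of genus $g\geq 1$ carries a meromorphic function with any prescribed list of at least $12g+4$ ramification indices. The only conditions are the Riemann--Hurwitz formula and that no index exceeds the degree.

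We also show that Thom's existence theorem for polynomials holds on every pointed Riemann surface of genus $g\geq 1$, as soon as there are at least $6g+3$ finite critical values. Both bounds are optimal up to a constant factor.

As an application, for every $d\geq 10g+5$, every such surface is a cover of the sphere of degree $d$ whose branch cycles are all $3$-cycles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A non-constant meromorphic function presents a compact Riemann surface as a branched cover of the sphere. The Hurwitz existence problem asks which ramification patterns occur in this way. It is a topological problem, because Riemann's existence theorem supplies a complex structure on the source of any topological cover. That theorem does not tell us which complex structure we get.

The problem changes if the Riemann surface is chosen first. For a \emph{general} curve of genus $g$ one can degenerate the curve. This was done for covers with triple ramification in \cite{FKK,MV,FMNP}, and Lian counted the covers with arbitrary ramification indices in \cite{Lian}. These results say that a Hurwitz space dominates the moduli space of curves. They do not apply to a particular curve, since ramification points may collide and the degree may drop under specialization.

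Much less is known for \emph{every} curve. By a theorem going back to Severi, every curve of genus $g$ is a simply branched cover of the sphere of any degree $d\geq g+1$ (see \cite{Ful}). The work closest to ours is that of Artebani and Pirola \cite{AP}. They constructed on every curve, in each degree $d\geq 12g+4$, a function with alternating monodromy. The ramification indices of their functions are odd, but are not otherwise prescribed.

In the present paper we solve the problem for every curve and for arbitrary ramification indices, once the number of branch points exceeds an explicit linear function of $g$. A linear lower bound on this number is necessary.

\subsection{Branch data}
Throughout the text $C$ is a compact connected Riemann surface of genus $g\geq 1$. If $\lambda$ is a partition of $d$, we write $\ell(\lambda)$ for its number of parts and set $v(\lambda)=d-\ell(\lambda)$. We call $\lambda$ \emph{non-trivial} if $v(\lambda)>0$. For $1\leq m<d$ we write
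\[
[m]=(m+1,1,\ldots,1).
\]

A \emph{branch datum} of degree $d$ and genus $g$ is a list $\Lambda=(\lambda_1,\ldots,\lambda_b)$ of partitions of $d$ such that
\begin{equation}\label{eq:RH}
v(\lambda_1)+\ldots+v(\lambda_b)=2d+2g-2.
\end{equation}
It is \emph{realized on $C$} if there are a holomorphic map $f\colon C\to\PP^1$ of degree $d$ and distinct points $z_1,\ldots,z_b\in\PP^1$ such that $f$ has ramification profile $\lambda_i$ over $z_i$. By \eqref{eq:RH} the map has no other ramification. We use the same terminology in genus $0$.

\subsection{Prescribed ramification indices}
Our first result prescribes the orders of the zeros, of the poles and of all other critical points of a function.

\begin{theorem}\label{th:indices}
Let $\Lambda=([m_1],\ldots,[m_r],\alpha,\beta)$ be a branch datum of degree $d$ and genus $g\geq1$, and let $k$ be the greatest common divisor of all parts of $\alpha$ and $\beta$. If $r\geq 12g+4$ and $m_i<d/k$ for all $i$, then $\Lambda$ is realized on every compact Riemann surface of genus $g$.
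\end{theorem}

The partitions $\alpha$ and $\beta$ may be trivial. In that case the theorem reads as follows. Let $r\geq 12g+4$ and let $e_1,\ldots,e_r\geq 2$ be integers. Then $C$ carries a function of degree $d$ with ramification indices $e_1,\ldots,e_r$, over $r$ distinct branch points, if and only if
\[
\sum_{i=1}^r(e_i-1)=2d+2g-2\qquad\text{and}\qquad \max_i e_i\leq d.
\]

\subsection{Functions with one or two poles}
Thom proved that every branch datum of genus $0$ containing the partition $(d)$ is realized by a polynomial \cite{Thom}. Edmonds, Kulkarni and Stong proved the topological statement in every genus \cite{EKS}. Our second result says that both the Riemann surface and the position of the pole can be chosen in advance.

\begin{theorem}\label{th:poles}
Let $\Lambda=(\lambda_1,\ldots,\lambda_r,\nu)$ be a branch datum of degree $d$ and genus $g\geq 1$, where $\lambda_1,\ldots,\lambda_r$ are arbitrary non-trivial partitions. Let $C$ be any compact Riemann surface of genus $g$.
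\begin{enumerate}
\item If $\nu=(d)$ and $r\geq 6g+3$, then for every $p\in C$ the datum $\Lambda$ is realized by a function on $C$ whose only pole is $p$.
\item If $\nu$ has two parts and $r\geq 6g+4$, then $\Lambda$ is realized on $C$.
\end{enumerate}
\end{theorem}

\subsection{Exact differentials}
Both theorems are deduced from a statement about exact differentials. Fix $p\in C$ and $m=(m_1,\ldots,m_n)\in\ZZ_{>0}^n$, and write $|m|=\sum m_i$. A \emph{function of type $m$} on $(C,p)$ is a non-constant meromorphic function $f$, holomorphic outside $p$, such that the zeros of $df$ are $n$ distinct points of orders $m_1,\ldots,m_n$. Its degree is $|m|-2g+1$.

\begin{theorem}\label{th:core}
Let $n\geq 6g+2$. For every $(C,p)$ and every $m\in\ZZ_{>0}^n$, there is a function of type $m$ on $(C,p)$ with $n$ distinct finite critical values. Up to composition with affine maps of $\CC$, the functions of type $m$ on $(C,p)$ form a family of dimension $n-3g$.
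\end{theorem}

If the zeros of $df$ may collide, existence follows from Abel's theorem and the intersection of subvarieties in projective space. The difficulty is that on a special curve all solutions might be degenerate. We exclude this by an estimate of dimensions that is uniform in $C$ and $m$. Along a family of solutions of excess dimension there are quadratic differentials $q$ such that $q/df$ has no residues. If the family has dimension $N$, we can move $N$ zeros of $df$ into any point of $C$. The limit of $q$ must then vanish there to order at least $N-1$, and this bounds $N$.

Several ideas in this argument are classical. Quadratic differentials describe the tangent spaces of loci of covers (see for instance \cite{Diaz}). Excess dimension is studied in Brill--Noether theory by forcing divisors through a given point \cite{FHL}, and by letting ramification points come together \cite{EH}. Our bound on the order of vanishing is a local form of the degree count behind the Mason--Stothers inequality \cite{Sto}.

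\subsection{Applications}
The case of triple ramification strengthens the theorem of \cite{AP}.

\begin{corollary}\label{cor:triple}
For every $d\geq 10g+5$, every compact Riemann surface of genus $g\geq1$ is a cover of $\PP^1$ of degree $d$ whose branch cycles are all $3$-cycles. The monodromy group of this cover is the alternating group $A_d$.
\end{corollary}

Pulling back the round metric gives a second application. If $e_1,\ldots,e_r$ satisfy the conditions stated after Theorem~\ref{th:indices}, then every conformal class in genus $g$ contains a metric of curvature $1$ with cone angles $2\pi e_1,\ldots,2\pi e_r$. The positions of the cone points are not prescribed.

\subsection{Outlook and open questions}
We do not determine the best constants. The following examples show that $4g-2$ branch points do not suffice. Let $C$ be hyperelliptic.
\begin{itemize}
\item If $p$ is a Weierstrass point, no function has a pole of order $2g-1$ at $p$ and no other pole. Hence Theorem~\ref{th:poles}(1) fails for $d=2g-1$ with $r=4g-2$ simple branch points.
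\item By the Castelnuovo--Severi inequality, a function of degree at most $g$ on $C$ has even degree. Hence for odd $g\geq3$, Theorem~\ref{th:indices} fails for $d=g$ with $r=4g-2$ simple branch points.
\end{itemize}

\begin{question}
Do Theorems~\ref{th:indices} and~\ref{th:poles} hold for $r\geq 4g+c$, with an absolute constant $c$?
\end{question}

We also do not treat all branch data. Our construction ends with a Hurwitz existence problem in genus $0$ (Proposition~\ref{prop:gluing}), and we apply it to three classes of data for which that problem has been solved.

\subsection{Organization of the paper}
In Section~\ref{sec:exact} we introduce compact spaces of exact differentials and show that they are non-empty. In Section~\ref{sec:dimension} we bound their dimension and prove Theorem~\ref{th:core}. In Section~\ref{sec:gluing} we attach rational components to the resulting covers, and deduce Theorems~\ref{th:indices} and~\ref{th:poles} and Corollary~\ref{cor:triple}.

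\section{Spaces of exact differentials}\label{sec:exact}

In this section and the next one the pointed curve $(C,p)$ is fixed, and $K$ denotes the canonical bundle of $C$. We define spaces of exact differentials in which some zeros are fixed, while the others may move, collide, or fall into the pole.

\begin{definition}
Let $m\in\ZZ_{>0}^n$ and let $B$ be an effective divisor on $C\setminus\{p\}$. We denote by $Z(m,B)\subset C^n$ the set of points $x=(x_1,\ldots,x_n)$ for which there is a non-constant meromorphic function $f$ on $C$ such that
\[
\dv(df)=B+m_1x_1+\ldots+m_nx_n\quad\text{on } C\setminus\{p\}.
\]
We write $Z(m)=Z(m,0)$.
\end{definition}

The function $f$ is holomorphic outside $p$, and $x$ determines it up to an affine map. Set
\[
d=|m|+\deg B-2g+1.
\]
Then $f$ has a pole of order $d-\sum_{x_i=p}m_i$ at $p$. In particular $Z(m,B)$ is empty if $d\leq0$.

Let $V\subset H^0(C,K((d+1)p))$ be the subspace of exact differentials. We view $\PP(V)$ as a linear system of effective divisors of degree $|m|+\deg B$. Then
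\begin{equation}\label{eq:Z}
Z(m,B)=\Big\{x\in C^n \;:\; B+\sum m_ix_i\in\PP(V)\Big\}.
\end{equation}
Hence $Z(m,B)$ is a closed algebraic subset of $C^n$, with a finite morphism to $\PP(V)$.

\begin{remark}\label{rem:boundary}
Consider the intersection of $Z(m,B)$ with one of the divisors
\begin{equation}\label{eq:bad}
\{x_i=x_j\},\qquad \{x_i=p\},\qquad \{x_i=a\}\ \text{ with $a$ in the support of $B$}.
\end{equation}
It is isomorphic to a space $Z(m',B')$, where $m'$ has $n-1$ entries and $B'$ has the same support as $B$. In the first case we replace $m_i$ and $m_j$ by their sum. In the second we delete $m_i$. In the third we delete $m_i$ and add $m_ia$ to $B$.
\end{remark}

We call a point of $Z(m,B)$ \emph{non-degenerate} if it lies on none of the divisors \eqref{eq:bad}. The non-degenerate points of $Z(m)$ correspond to the functions of type $m$, up to affine maps, with labeled critical points.

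\begin{lemma}\label{lem:lower}
If $n\geq 3g$, then $Z(m)$ is non-empty and each of its irreducible components has dimension at least $n-3g$.
\end{lemma}

\begin{proof}
Consider the morphism
\[
C^n\to {\rm Pic}^{|m|}(C),\qquad x\mapsto \cO\Big(\sum m_ix_i\Big).
\]
The kernel of its codifferential at $x$ consists of the holomorphic differentials vanishing at every $x_i$. It is zero for general $x$, because $n\geq g$. The morphism is proper, so it is surjective. Thus its fiber $W$ over $K((d+1)p)$ is non-empty, and all components of $W$ have dimension at least $n-g\geq 2g$.

The variety $W$ has a finite morphism to $\PP H^0(C,K((d+1)p))$. A differential with a single pole has no residue, so it is exact if and only if its $2g$ periods vanish. Therefore $Z(m)$ is cut out in $W$ by the pull-backs of $2g$ linear forms. Both statements follow.
\end{proof}

\section{The dimension estimate}\label{sec:dimension}

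The main result of this section is the following bound. It holds on every pointed curve and does not depend on the orders of the zeros.

\begin{proposition}\label{prop:upper}
Let $m\in\ZZ_{>0}^n$, and let $B$ be an effective divisor on $C\setminus\{p\}$ whose support has $t$ points. Then
\[
\dim Z(m,B)\leq \max(n-3g,\ 3g-2+t).
\]
\end{proposition}

We denote by $A$ the reduced divisor with the same support as $B$, and we set
\[
Q=H^0\big(C,K^{\otimes 2}(p+A)\big).
\]
The degree $4g-3+t$ of this line bundle exceeds $2g-2$, so $\dim Q=3g-2+t$.

\subsection{Excess dimension and quadratic differentials}

\begin{lemma}\label{lem:tangent}
Let $Y$ be an irreducible component of $Z(m,B)$ with $\dim Y>n-3g$. Let $x$ be a smooth non-degenerate point of $Y$, and let $f$ be a corresponding function. Then there is a non-zero $q\in Q$ such that
\[
\Res_{x_i}\frac{q}{df}=0\qquad\text{for } i=1,\ldots,n.
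\]
\end{lemma}

\begin{proof}
Let $T$ be the space of functions $w\in H^0(C,\cO(dp))$ such that $dw$ vanishes along the divisor $B+\sum(m_i-1)x_i$. It contains $1$ and $f$.

Near $x$, choose the functions attached to the points of $Y$ so that they depend holomorphically on the point. Differentiating this family gives a linear map $T_xY\to T$. If a tangent vector has a non-zero $i$-th coordinate, then its image $w$ satisfies $\ord_{x_i}(dw)=m_i-1$, so $w$ is not a linear combination of $1$ and $f$. Hence
\begin{equation}\label{eq:dimT}
\dim T\geq \dim Y+2>n-3g+2.
\end{equation}

We now compute $\dim T$ using the line bundle
\[
L=\cO\Big(dp-\sum m_ix_i-B-A\Big).
\]
It has degree $1-2g-t$, so $\chi(L)=2-3g-t$. A function belongs to $T$ if and only if it is locally the sum of a constant and a section of $L$. The quotient by $L$ of the sheaf of such functions has a one-dimensional stalk at each of the $n+t$ points of $A+\sum x_i$, and vanishes elsewhere. We obtain an exact sequence
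\[
0\to H^0(C,L)\to T\to\CC^{n+t}\xrightarrow{\ \delta\ } H^1(C,L).
\]
If $\delta$ were surjective, we would have $\dim T=\chi(L)+n+t=n-3g+2$, contradicting \eqref{eq:dimT}.

By Serre duality there is therefore a non-zero $\sigma\in H^0(C,K\otimes L^{-1})$ that annihilates the image of $\delta$. Up to a non-zero constant, the pairing of $\sigma$ with the image of the basis vector attached to $x_i$ is $\Res_{x_i}\sigma$. So these residues vanish. Finally,
\[
\dv(\sigma)\geq dp-\sum m_ix_i-B-A,\qquad \dv(df)=\sum m_ix_i+B-(d+1)p.
\]
Thus $q=\sigma\cdot df$ belongs to $Q$.
\end{proof}

\subsection{Collisions of poles without residues}
The next lemma is local. Its conclusion depends only on the number of colliding points, and not on their multiplicities.

\begin{lemma}\label{lem:collision}
Fix positive integers $m_1,\ldots,m_N$. On a disc centered at $0\in\CC$, consider a sequence of differentials
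\[
\sigma_j=\frac{u_j(z)\,dz}{\prod_{i=1}^N(z-z_{i,j})^{m_i}},
\]
where $z_{1,j},\ldots,z_{N,j}$ are distinct and tend to $0$, and where the $u_j$ are holomorphic and converge uniformly to a function $u\not\equiv0$. If all residues of all the $\sigma_j$ vanish, then $\ord_0u\geq N-1$.
\end{lemma}

\begin{proof}
Set $M=\sum m_i$ and $e=\ord_0u$. As $M\geq N$, we may assume that $e\leq M-2$. Each $\sigma_j$ has a meromorphic primitive $F_j$ on the disc. Counted with multiplicity, $F_j$ has at most $\sum(m_i-1)=M-N$ poles.

On every small circle centered at $0$, the $\sigma_j$ converge uniformly to $\sigma=u(z)z^{-M}dz$. Hence $\sigma$ has no residue, and $\sigma=dF$ for a function $F$ with a pole of order $M-1-e\geq1$ at $0$. Choose such a circle $\gamma$ so small that $F$ has no zero on or inside it. After adding constants to the $F_j$, they converge to $F$ uniformly on $\gamma$.

By the argument principle, for large $j$ the number of poles of $F_j$ inside $\gamma$ exceeds its number of zeros by $M-1-e$. Therefore $M-N\geq M-1-e$, that is, $e\geq N-1$.
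\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
We argue by induction on $n$. The case $n=0$ is trivial. Let $Y$ be an irreducible component of $Z(m,B)$. If $Y$ is contained in one of the divisors \eqref{eq:bad}, we conclude by Remark~\ref{rem:boundary} and the induction hypothesis. So we assume that the general point of $Y$ is non-degenerate and that $\dim Y>\max(0,n-3g)$. We must show that $\dim Y\leq \dim Q$.

\medskip
\noindent\textbf{Step 1: choice of a point of $C$.}
The Wronskian of a basis of $Q$ is not identically zero. Hence there is a point $y\in C$, outside $p$ and the support of $B$, such that
\begin{equation}\label{eq:general}
\ord_y q\leq \dim Q-1\qquad\text{for all non-zero } q\in Q.
\end{equation}

\medskip
\noindent\textbf{Step 2: moving zeros into $y$.}
On an irreducible closed subvariety of $C^n$ of positive dimension, some coordinate is non-constant, hence surjective onto $C$. Setting this coordinate equal to $y$ gives a non-empty subvariety of pure codimension one. Starting from $Y$, we repeat this $\dim Y$ times, passing to an irreducible component each time. A coordinate that has been used is constant afterwards, so it is not used again.

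We obtain a point $x^0\in Y$ with exactly $N$ coordinates equal to $y$, for some $N\geq\dim Y$. We may assume that these are the first $N$ coordinates.

\medskip
\noindent\textbf{Step 3: passing to the limit.}
Choose smooth non-degenerate points $x^j\in Y$ converging to $x^0$. Let $f_j$ be corresponding functions, and let $q_j\in Q$ be given by Lemma~\ref{lem:tangent}. After rescaling and passing to a subsequence, we have $df_j\to\omega\neq0$ in $V$ and $q_j\to q\neq 0$ in $Q$. By \eqref{eq:Z}, the divisor of $\omega$ on $C\setminus\{p\}$ is $B+\sum m_ix_i^0$.

Take a small coordinate disc centered at $y$ whose closure avoids $p$, the support of $B$, and the points $x_i^0$ with $i>N$. For large $j$ we can write on this disc
\[
df_j=h_j(z)\prod_{i=1}^N(z-z_{i,j})^{m_i}\,dz,
\]
where $z_{i,j}$ is the coordinate of $x_i^j$. The holomorphic functions $h_j$ converge uniformly to a function without zeros on the closed disc.

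The differentials $q_j/df_j$ therefore satisfy the hypotheses of Lemma~\ref{lem:collision}, and we get $\ord_yq\geq N-1$. Together with \eqref{eq:general}, this gives $\dim Y\leq N\leq\dim Q$.
\end{proof}

\subsection{Separation of the critical values}

\begin{proof}[Proof of Theorem~\ref{th:core}]
By Proposition~\ref{prop:upper} we have
\begin{equation}\label{eq:expected}
\dim Z(m')\leq n'-3g\qquad\text{whenever $m'$ has $n'\geq 6g-2$ entries}.
\end{equation}
With Lemma~\ref{lem:lower}, this shows that $Z(m)$ is non-empty of pure dimension $n-3g$. By Remark~\ref{rem:boundary} and \eqref{eq:expected}, its degenerate points form a subset of dimension at most $n-1-3g$. This proves the statement about the dimension.

Let $Y$ be an irreducible component of $Z(m)$, and let $Y^\circ\subset Y$ be the dense open subset of non-degenerate points. Fix $i\neq j$. The condition $f(x_i)=f(x_j)$ defines a closed analytic subset of $Y^\circ$. It suffices to show that this subset is proper.

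We first claim that the projection $(x_i,x_j)\colon Y\to C^2$ is surjective. Let $(a,b)$ be the image of a point of $Y^\circ$, and let $m'$ be obtained from $m$ by deleting $m_i$ and $m_j$. The fiber over $(a,b)$ embeds in $Z(m',m_ia+m_jb)$. By Proposition~\ref{prop:upper} with $t=2$, its dimension is at most
\[
\max(n-2-3g,\ 3g)=\dim Y-2,
\]
where we used $n\geq 6g+2$. Hence the image of $Y$ has dimension $2$, which proves the claim.

It follows that $Y\cap\{x_i=x_j\}$ is non-empty of dimension $n-1-3g$. The points of this intersection that lie on a further divisor \eqref{eq:bad} belong to finitely many spaces $Z(m')$ with $n-2$ entries. These have smaller dimension by \eqref{eq:expected}. So there is a point $x^0\in Y$ such that $x_i^0=x_j^0$ differs from $p$ and from all other coordinates.

Let $z$ be a coordinate centered at $x^0_i$. For $x\in Y$ near $x^0$, we may normalize the corresponding function $f$ so that
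\[
df=h_x(z)\,(z-z_i)^{m_i}(z-z_j)^{m_j}\,dz,
\]
where $z_i,z_j$ are the coordinates of $x_i,x_j$, the function $h_x$ depends continuously on $x$, and $h_{x^0}(0)\neq0$. Then
\[
f(x_j)-f(x_i)=(z_j-z_i)^{m_i+m_j+1}\int_0^1 h_x\big(z_i+\tau(z_j-z_i)\big)\,\tau^{m_i}(\tau-1)^{m_j}\,d\tau .
\]
The integral has a non-zero limit as $x\to x^0$. Thus $f(x_i)\neq f(x_j)$ for all $x\in Y^\circ$ close to $x^0$.
\end{proof}

\section{Adding rational components}\label{sec:gluing}

In this section we pass from functions of type $m$ to more general branch data. We attach rational curves to $C$ and smooth the resulting nodal cover. Smoothing usually changes the complex structure of the source. The dimension statement of Theorem~\ref{th:core} shows that some smoothings do not.

\subsection{Existence theorems in genus zero}
We will use the following results.

\begin{theorem}\label{th:genus0}
A branch datum of degree $d$ and genus $0$ consisting of non-trivial partitions is realized on $\PP^1$ in each of the following cases.
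\begin{enumerate}
\item One of the partitions is $(d)$ \textup{(Thom \cite{Thom}, see also \cite{EKS})}.
\item There are at least four partitions, and one of them has exactly two parts \textup{(Pakovich \cite{Pak})}.
\item The datum is $([m_1],\ldots,[m_r],\alpha,\beta)$ with $r\geq1$ and $m_i<d/k$ for all $i$, where $k$ is the greatest common divisor of all parts of $\alpha$ and $\beta$ \textup{(Song and Xu \cite{SX})}.
\end{enumerate}
\end{theorem}

By Riemann's existence theorem, the branch points can be placed arbitrarily. We also need a disconnected version of the first case.

\begin{lemma}\label{lem:forest}
Let $\lambda_1',\ldots,\lambda_s'$ be partitions of $N\geq1$ with $\sum v(\lambda_i')\leq N-1$, and let $z_1,\ldots,z_s\in\CC$ be distinct. Then there are non-constant polynomials whose disjoint union has degree $N$, has profile $\lambda_i'$ over $z_i$, and has no other finite critical value.
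\end{lemma}

\begin{proof}
We may assume that $N\geq 2$. Add copies of $[1]$ to the list until the sum of the numbers $v$ is $N-1$. By Theorem~\ref{th:genus0}(1), some polynomial $P$ of degree $N$ has these profiles. We place the profile $\lambda_i'$ over $z_i$, and the additional critical values outside a closed disc $D$ containing all the $z_i$ in its interior.

By the maximum principle, every connected component of $P^{-1}(D)$ is a disc. We extend each of them over $\PP^1\setminus D$ by a cyclic cover branched only at $\infty$. This gives the required polynomials.
\end{proof}

\subsection{Smoothing with a fixed source}

\begin{proposition}\label{prop:gluing}
Let $\Lambda=(\lambda_1,\ldots,\lambda_b)$ be a branch datum of degree $d$ and genus $g$, and let $6g+2\leq s\leq b-2$. Let $f_0$ be a function of type $(m_1,\ldots,m_s)$ on $(C,p)$ with distinct finite critical values $z_1,\ldots,z_s$. Let $P_1,\ldots,P_h$ be non-constant polynomials, with $h\geq 0$. Assume that:
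\begin{enumerate}
\item the disjoint union of $f_0,P_1,\ldots,P_h$ has degree $d$, has profile $\lambda_i$ over $z_i$ for $i\leq s$, and has no other finite critical value;
\item for $\mu=(\deg f_0,\deg P_1,\ldots,\deg P_h)$, the datum $(\mu,\lambda_{s+1},\ldots,\lambda_b)$ is realized on $\PP^1$.
\end{enumerate}
Then $\Lambda$ is realized on $C$ by a map sending $p$ to the $b$-th branch point.
\end{proposition}

Note that the first assumption implies $v(\mu)=\sum_{i\leq s}v(\lambda_i)-2g$, by the Riemann--Hurwitz formula. So the list in the second assumption is always a branch datum of genus $0$.

\begin{proof}
Let $\varphi\colon R\to\PP^1$ realize $(\mu,\lambda_{s+1},\ldots,\lambda_b)$, with $R\simeq\PP^1$. We glue the point $\infty$ of the common target of $f_0,P_1,\ldots,P_h$ to the point of the target of $\varphi$ with profile $\mu$. We glue the poles of $f_0,P_1,\ldots,P_h$ to the corresponding points of $R$. The result is an admissible cover whose source is connected of arithmetic genus $g$. We mark a point of $R$ over the $b$-th branch point.

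We use the standard deformation of this cover (see \cite[Section 4]{HM} and \cite{ACV}). Its base is
\[
U=U_1\times U_2\times\Delta,
\]
where $U_1\subset M_{0,s+1}$ and $U_2\subset M_{0,b-s+1}$ are small polydiscs that move the special points on the two components of the target, and $\Delta$ is a small disc with coordinate $\varepsilon$. If $l$ is the least common multiple of the parts of $\mu$, then the node of the target is smoothed by $xy=\varepsilon^l$, and a node of the source of index $\mu_j$ is smoothed by $uw=\varepsilon^{l/\mu_j}$. We have
\[
\dim U=(s-2)+(b-s-2)+1=b-3.
\]
For $\varepsilon\neq0$ we obtain a smooth connected cover of genus $g$ with branch datum $\Lambda$, together with a marked point over the $b$-th branch point.

Contracting the unstable components of the one-pointed source \cite{Knu} defines a holomorphic map $\pi\colon U\to M_{g,1}$. For $\varepsilon=0$ its value is the component of genus $g$, marked at its node. In particular the center of $U$ is mapped to $(C,p)$. Let $F=\pi^{-1}(C,p)$. Since $\dim M_{g,1}=3g-2$, we have
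\[
\dim F\geq (b-3)-(3g-2)=b-3g-1.
\]

On the other hand $F\cap\{\varepsilon=0\}=F_1\times U_2$, where each point of $F_1\subset U_1$ is the configuration of branch points of a function of type $(m_1,\ldots,m_s)$ on $(C,p)$. By Theorem~\ref{th:core} we have $\dim F_1\leq s-3g$. Therefore
\[
\dim\big(F\cap\{\varepsilon=0\}\big)\leq (s-3g)+(b-s-2)=b-3g-2.
\]
Hence $F$ contains a point with $\varepsilon\neq 0$, and this point gives the required map.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:indices}]
Set $s=6g+2$ and assume that $m_1\leq\ldots\leq m_r$. By \eqref{eq:RH},
\[
m_1+\ldots+m_r=\ell(\alpha)+\ell(\beta)+2g-2\leq \frac{2d}{k}+2g-2.
\]
As $r\geq 2s$, the sum $m_1+\ldots+m_s$ is at most $d/k+g-1$. Thus the integer $m_0=m_1+\ldots+m_s-2g$ satisfies
\begin{equation}\label{eq:m0}
0<m_0<d/k.
\end{equation}
From now on, in place of $r\geq 12g+4$, we use only \eqref{eq:m0} and $r\geq s+2$.

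By Theorem~\ref{th:core}, there is a function $f_0$ of type $(m_1,\ldots,m_s)$ on $C$ with $s$ distinct finite critical values. Its degree is $m_0+1\leq d$. We complete it by $d-m_0-1$ polynomials of degree one, so that $\mu=[m_0]$. By Proposition~\ref{prop:gluing}, it remains to realize on $\PP^1$ the datum
\[
([m_0],[m_{s+1}],\ldots,[m_r],\alpha,\beta).
\]

If $\alpha$ and $\beta$ are non-trivial, this is Theorem~\ref{th:genus0}(3), by \eqref{eq:m0}. Otherwise we discard the trivial partitions. If one of the remaining partitions is $(d)$, we apply Theorem~\ref{th:genus0}(1). If not, each $[m_i]$ in the list has a part equal to $1$, and there are at least three of them. We let one or two of them take the place of the discarded partitions, and apply Theorem~\ref{th:genus0}(3) with greatest common divisor $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
Take $\alpha$ and $\beta$ trivial, $r=d+g-1$, and $m_i=2$ for all $i$. In the notation of the previous proof we have $k=1$, $m_0=10g+4<d$, and $r\geq s+2$. Hence that proof applies. A transitive subgroup of the symmetric group generated by $3$-cycles is the alternating group.
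\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poles}]
We treat both cases together, choosing $p$ arbitrarily in the second one. Set $s=r-\ell(\nu)$, so that $s\geq 6g+2$. We order the partitions so that $v(\lambda_r)$ is the largest of the $v(\lambda_i)$.

For each $i\leq s$, choose a part $m_i+1\geq 2$ of $\lambda_i$ and set $v_i'=v(\lambda_i)-m_i$. Theorem~\ref{th:core} provides a function $f_0$ of type $(m_1,\ldots,m_s)$ on $(C,p)$ with distinct finite critical values $z_1,\ldots,z_s$. Set $N=d-\deg f_0$. By \eqref{eq:RH},
\[
N=\sum_{i\leq s}v_i'+\sum_{i>s}v(\lambda_i)+1-\ell(\nu)\ \geq\ \sum_{i\leq s}v_i'+v(\lambda_r).
\]
In particular $\sum v_i'\leq N-1$.

Fix $i\leq s$, and consider the parts of $\lambda_i$ larger than $1$, other than the chosen one. Their sum is at most
\[
2v_i'\leq v_i'+v(\lambda_r)\leq N.
\]
Adding parts equal to $1$, we complete them to a partition $\lambda_i'$ of $N$ with $v(\lambda_i')=v_i'$. Lemma~\ref{lem:forest} now gives polynomials which, together with $f_0$, satisfy the first assumption of Proposition~\ref{prop:gluing}.

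The partition $\mu$ is non-trivial, and $d\geq\deg f_0\geq 4g+3$. If $\nu=(d)$, the second assumption concerns the datum $(\mu,\lambda_r,\nu)$, which is realized by Theorem~\ref{th:genus0}(1). If $\nu$ has two parts, it concerns the four non-trivial partitions $(\mu,\lambda_{r-1},\lambda_r,\nu)$, which are realized by Theorem~\ref{th:genus0}(2).

Thus $\Lambda$ is realized on $C$, with $p$ lying over the branch point of profile $\nu$. We place this branch point at $\infty$. When $\nu=(d)$, the point $p$ is then the only pole.
\end{proof}

\end{document}
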